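\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A modular relation with theta structure]{A short proof of a generalized modular relation with theta structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit and Kumar found a relation $F(z,w,\a)=F(z,iw,\b)$, $\a\b=1$, for a series of generalized Hurwitz zeta functions $\zeta_w(s,a)$, and expressed both sides as an integral of the Riemann $\Xi$-function. Their proof is long, and they asked for another. We write $\zeta_w(s,a)$ as a Mellin--Barnes integral and obtain both results, in their full range, by moving the line of integration twice. No Bessel function or reciprocal kernel is needed. For real $a\neq1$, the same integral continues $\zeta_w(s,a)$ to the whole $s$-plane, which answers a second question of theirs.
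\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

In 1915, Ramanujan \cite{riemann} studied certain integrals containing Riemann's function
\begin{equation*}
\Xi(t):=\xi\left(\tfrac12+it\right),\qquad \xi(s):=\tfrac12s(s-1)\pi^{-\frac s2}\G\left(\tfrac s2\right)\zeta(s).
\end{equation*}
One of them reappears on page 220 of the Lost Notebook \cite{lnb}. Throughout this paper, $\a$ and $\b$ are positive and $\a\b=1$. With $\psi=\G'/\G$ and $\gamma$ Euler's constant, Ramanujan's claim is that
\begin{align}\label{ram}
&\sqrt{\a}\left(\sum_{m=1}^{\infty}\left(\log(m\a)-\psi(m\a)-\frac{1}{2m\a}\right)-\frac{\gamma-\log(2\pi\a)}{2\a}\right)\nonumber\\
&\qquad=\frac{1}{\pi^{3/2}}\int_0^\infty\left|\G\left(\frac{-1+it}{4}\right)\Xi\left(\frac t2\right)\right|^2\frac{\cos\left(\frac12t\log\a\right)}{1+t^2}\,dt.
\end{align}
In particular, the left side is invariant under $\a\to\b$. Berndt and Dixit \cite{bd} proved \eqref{ram}, and Dixit \cite{analogues, transf} extended it to series of Hurwitz zeta functions, thereby introducing a variable $z$.

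Dixit and Kumar \cite{dk} then introduced a further variable $w\in\C$ which, as in Jacobi's transformation of the theta function, must be replaced by $iw$ when $\a$ is replaced by $\b$. Their result involves the generalized Hurwitz zeta function, given for $x>0$ and $\Re(s)>1$ by
\begin{equation}\label{zdef}
\zeta_w(s,x+1):=\frac{4}{w^2\sqrt{\pi}\,\G\left(\frac{s+1}{2}\right)}\sum_{n=1}^{\infty}\int_0^\infty\!\!\int_0^\infty\frac{(uv)^{s-1}e^{-(u^2+v^2)}\sin(wv)\sinh(wu)}{(n^2u^2+x^2v^2)^{s/2}}\,du\,dv,
\end{equation}
and for other $s$ by analytic continuation. At $w=0$, the quotients $\sin(wv)/w$ and $\sinh(wu)/w$ always mean $v$ and $u$. Let ${}_1F_1(a;c;y):=\sum_{k\geq0}\frac{(a)_ky^k}{(c)_kk!}$, where $(a)_k:=a(a+1)\cdots(a+k-1)$, and put
\begin{align}
A_w(z)&:=e^{-\frac{w^2}{4}}{}_1F_1\left(1;\frac32;\frac{w^2}{4}\right){}_1F_1\left(1+\frac z2;\frac32;\frac{w^2}{4}\right),\label{Adef}\\
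\varphi_w(z,x)&:=\zeta_w(z+1,x+1)+\frac12A_w(z)x^{-z-1}-A_{iw}(-z)\frac{x^{-z}}{z},\label{phidef}\\
F(z,w,\a)&:=\a^{\frac{z+1}{2}}\left(\sum_{m=1}^{\infty}\varphi_w(z,m\a)-\frac{\zeta(z+1)A_w(z)}{2\a^{z+1}}-\frac{\zeta(z)A_w(-z)}{\a z}\right).\label{Fdef}
\end{align}
We shall see that $z=0$ is a removable singularity of \eqref{phidef} and of \eqref{Fdef}. The main results of \cite{dk}, Theorems 1.1.5 and 1.1.6 there, are the following.

\begin{theorem}\label{modular}
Let $w\in\C$ and $-1<\Re(z)<1$. For $\a,\b>0$ with $\a\b=1$,
\begin{equation*}
F(z,w,\a)=F(z,iw,\b).
\end{equation*}
\end{theorem}

\begin{theorem}\label{xithm}
Let $\Delta_2(x,z,w,\rho):=\omega(x,z,w,\rho)+\omega(x,z,w,1-\rho)$, where
\begin{equation*}
\omega(x,z,w,\rho):=e^{\frac{w^2}{4}}x^{\frac12-\rho}{}_1F_1\left(1-\frac{\rho+z}{2};\frac32;-\frac{w^2}{4}\right){}_1F_1\left(1-\frac{\rho-z}{2};\frac32;-\frac{w^2}{4}\right).
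\end{equation*}
For $\a>0$, $w\in\C$ and $-1<\Re(z)<1$,
\begin{align*}
F(z,w,\a)=\frac{2^{z-1}\pi^{\frac{z-3}{2}}}{\G(z+1)}\int_0^\infty&\G\left(\frac{z-1+it}{4}\right)\G\left(\frac{z-1-it}{4}\right)\\
&\times\Xi\left(\frac{t+iz}{2}\right)\Xi\left(\frac{t-iz}{2}\right)\frac{\Delta_2\left(\a,\frac z2,w,\frac{1+it}{2}\right)}{(z+1)^2+t^2}\,dt.
\end{align*}
\end{theorem}

Problem 5 at the end of \cite{dk} asks for other proofs of these two theorems. The sequel \cite{dk2} takes them as its starting point, and we are not aware of any proof besides the original one. Our purpose is to give a short proof. It rests on the functions
\begin{equation}\label{hg}
h_w(p):={}_1F_1\left(\frac{p+1}{2};\frac32;\frac{w^2}{4}\right),\qquad g_w(p):=\G(p)h_w(p),
\end{equation}
and the integral
\begin{equation}\label{Idef}
I_c(s,x):=\frac{1}{2\pi i\,\G(s)}\int_{(c)}\zeta(p)g_{iw}(p)g_w(s-p)x^{p-s}\,dp,
\end{equation}
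taken upwards along the line $\Re(p)=c$. Note that $h_w$ is entire and $h_{-w}=h_w$.

\begin{theorem}\label{mb}
Let $w\in\C$ and $x>0$.

\textup{(i)} If $1<c<\Re(s)$, then $\zeta_w(s,x+1)=I_c(s,x)$.

\textup{(ii)} The function $\zeta_w(s,x+1)$ continues meromorphically to $\Re(s)>-1$. If $-1<c<\min(0,\Re(s))$, then $\varphi_w(s-1,x)=I_c(s,x)$.
\end{theorem}

Theorems \ref{modular} and \ref{xithm} follow on summing (ii) over $x=m\a$ and moving the line of integration. The complete argument occupies Sections \ref{prelim}--\ref{main} and uses no result of \cite{dk}. Section \ref{further} contains complements. One of them is the next theorem, which answers Problem 1 of \cite{dk} for real values of the second argument of $\zeta_w$.

\begin{theorem}\label{cont}
For $w\in\C$ and $x>0$, the function $\zeta_w(s,x+1)-A_{iw}(0)/(s-1)$ extends to an entire function of $s$.
\end{theorem}

\section{Motivation behind the proof}\label{motivation}

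In \cite{dk}, the continuation of $\zeta_w$ comes from an analogue of Hermite's formula, which contains a triple integral whose analyticity has to be established. Theorem \ref{modular} is deduced from a transformation between two further triple integrals, by means of a series of Bessel functions that is self-reciprocal in the Hankel kernel. Theorem \ref{xithm} needs in addition a theory of functions reciprocal in the second Koshliakov kernel, a new Bessel-type function ${}_1K_{z,w}(x)$, and a summation formula of Watson.

All of this can be avoided because the variables $n$, $x$, $u$ and $v$ in \eqref{zdef} are coupled only through the factor $(n^2u^2+x^2v^2)^{-s/2}$. The inverse Mellin transform of the beta integral separates them. The parameter $w$ then survives only in the entire factor $h_{iw}(p)h_w(s-p)$. This factor creates no poles, and it is unchanged when $p$ is replaced by $s-p$ and $w$ by $iw$.

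The technique itself is classical. It goes back to Mellin and Barnes, is treated in \cite{kp}, and has been applied to the Hurwitz and Lerch zeta functions by Katsurada \cite{katsurada}, among others. The closest earlier work is Dixit's on the case $w=0$. In \cite[Section 3]{analogues}, the sum $\sum_m\zeta(s,m\a+1)$, $\Re(s)>2$, is written as a line integral of $\G(p)\zeta(p)\G(s-p)\zeta(s-p)$ times a power of $\a$. In \cite{transf}, the case $w=0$ of Theorem \ref{xithm} is proved by Mellin transforms and residues. Bansal \cite{bansal} has recently used the same method for a number field analogue of \eqref{ram}. What we add is Theorem \ref{mb}, which brings $\zeta_w$ within reach of this method.

\section{Preliminaries}\label{prelim}

We use the duplication formula, Kummer's formula and the inverted beta integral \cite[(5.5.5), (13.2.39), (5.13.1)]{nist}:
\begin{gather}
\G\left(\frac p2\right)\G\left(\frac{p+1}{2}\right)=2^{1-p}\sqrt{\pi}\,\G(p),\label{dup}\\
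{}_1F_1(a;c;y)=e^y{}_1F_1(c-a;c;-y),\label{kummer}\\
\frac{\G\left(\frac s2\right)}{(X^2+Y^2)^{s/2}}=\frac{1}{4\pi i}\int_{(c)}\G\left(\frac p2\right)\G\left(\frac{s-p}{2}\right)X^{-p}Y^{p-s}\,dp,\label{beta}
\end{gather}
the last for $X,Y>0$ and $0<c<\Re(s)$. By Stirling's formula \cite[(5.11.9)]{nist}, $|\G(\sigma+it)|\sim\sqrt{2\pi}|t|^{\sigma-1/2}e^{-\pi|t|/2}$ as $|t|\to\infty$, uniformly for bounded $\sigma$. The only pole of $\zeta(p)$ is simple, at $p=1$, with residue $1$. Moreover $\zeta(0)=-\frac12$, $\xi(p)=\xi(1-p)$, and $\zeta(p)$ grows at most polynomially in vertical strips \cite[Chapters II and V]{titch}.

Formula \eqref{kummer} says that
\begin{equation}\label{hk}
h_w(p)=e^{\frac{w^2}{4}}h_{iw}(1-p).
\end{equation}
Since \eqref{Adef} reads $A_w(z)=e^{-w^2/4}h_w(1)h_w(z+1)$, it follows that
\begin{equation}\label{Ah}
A_w(z)=h_{iw}(0)h_w(z+1),\qquad A_w(-z)=h_w(1)h_{iw}(z).
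\end{equation}

\begin{lemma}\label{gauss}
For $w\in\C$, $\Re(p)>-1$ and $p\neq0$,
\begin{equation}\label{gint}
\G\left(\frac p2\right)\int_0^\infty u^{p-1}e^{-u^2}\frac{\sinh(wu)}{w}\,du=2^{-p}\sqrt{\pi}\,g_w(p).
\end{equation}
Moreover $g_w(p)=O(e^{-|\Im(p)|/2})$ as $|\Im(p)|\to\infty$, uniformly for $\Re(p)$ in compact subsets of $(-1,\infty)$.
\end{lemma}

\begin{proof}
Expand $\sinh(wu)$ in its power series and integrate term by term, as absolute convergence permits. Since $(2k+1)!=4^kk!(3/2)_k$, the integral equals
\begin{equation*}
\frac12\sum_{k=0}^{\infty}\frac{w^{2k}}{(2k+1)!}\G\left(\frac{p+1}{2}+k\right)=\frac12\G\left(\frac{p+1}{2}\right)h_w(p).
\end{equation*}
Now \eqref{dup} gives \eqref{gint}. The integral in \eqref{gint} is bounded when $\Re(p)$ lies in a compact subset of $(-1,\infty)$, so the estimate follows from Stirling's formula for $\G(p/2)$.
\end{proof}

In the next two sections, $\Re(p)>-1$ and $\Re(s-p)>0$ in every line integral. By Lemma \ref{gauss}, the integrands therefore decay exponentially in $|\Im(p)|$, locally uniformly in $\Re(p)$ and $s$. This justifies each shift of a line of integration. It also shows that the integrals are holomorphic in $s$ as long as no pole lies on the line.

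\section{A Mellin--Barnes integral for $\zeta_w(s,a)$: Proof of Theorem \ref{mb}}\label{mbproof}

(i) Insert \eqref{beta}, with $X=nu$ and $Y=xv$, into \eqref{zdef}. The result is
\begin{align*}
\zeta_w(s,x+1)&=\frac{1}{\pi^{3/2}i\,\G\left(\frac s2\right)\G\left(\frac{s+1}{2}\right)}\int_{(c)}\left(\sum_{n=1}^{\infty}n^{-p}\right)\left(\G\left(\frac p2\right)\int_0^\infty v^{p-1}e^{-v^2}\frac{\sin(wv)}{w}\,dv\right)\\
&\qquad\times\left(\G\left(\frac{s-p}{2}\right)\int_0^\infty u^{s-p-1}e^{-u^2}\frac{\sinh(wu)}{w}\,du\right)x^{p-s}\,dp.
\end{align*}
Fubini's theorem applies because the modulus of the integrand is a product of functions of $n$, $v$, $u$ and $\Im(p)$ separately, each summable or integrable when $1<c<\Re(s)$. As $\sin(wv)/w=\sinh(iwv)/(iw)$, Lemma \ref{gauss} shows that the three brackets have product $2^{-s}\pi\,\zeta(p)g_{iw}(p)g_w(s-p)$. By \eqref{dup}, the right side is $I_c(s,x)$.

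(ii) Keep $\Re(s)>1$, and move the line in (i) to $\Re(p)=c$ with $-1<c<0$. The only poles crossed are at $p=1$ and $p=0$. By \eqref{Ah}, the residues of $\zeta(p)g_{iw}(p)g_w(s-p)x^{p-s}/\G(s)$ at these points are, respectively,
\begin{align*}
\frac{\G(s-1)}{\G(s)}h_{iw}(1)h_w(s-1)x^{1-s}&=A_{iw}(1-s)\frac{x^{1-s}}{s-1},\\
\zeta(0)h_{iw}(0)h_w(s)x^{-s}&=-\frac12A_w(s-1)x^{-s}.
\end{align*}
Hence
\begin{equation}\label{shift}
\zeta_w(s,x+1)=A_{iw}(1-s)\frac{x^{1-s}}{s-1}-\frac12A_w(s-1)x^{-s}+I_c(s,x).
\end{equation}
The last term is holomorphic in $\Re(s)>c$, and $c$ may be taken arbitrarily close to $-1$. This gives the continuation, and \eqref{shift} is the asserted formula for $\varphi_w(s-1,x)$. \qed

\section{The modular relation and the $\Xi$-integral: Proofs of Theorems \ref{modular} and \ref{xithm}}\label{main}

\subsection{A symmetric integral for $F(z,w,\a)$}

Let $-1<\Re(z)<1$ and $s=z+1$, and choose $c$ with $-1<c<\min(0,\Re(z))$. Put $Z_w(p):=\zeta(p)g_w(p)$. On the line $\Re(p)=c$ we have $\Re(s-p)>1$. We may therefore sum Theorem \ref{mb}(ii) over $x=m\a$ under the integral sign:
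\begin{equation}\label{summed}
\sum_{m=1}^{\infty}\varphi_w(z,m\a)=\frac{1}{2\pi i}\int_{(c)}\frac{Z_{iw}(p)Z_w(s-p)}{\G(s)}\a^{p-s}\,dp.
\end{equation}
The series converges absolutely, and locally uniformly in $z$.

Suppose first that $z\neq0$, and move the line to $\Re(p)=\frac12\Re(s)$. In the region $\Re(p)>-1$, $\Re(s-p)>-1$, the integrand can have poles only at $p=0,z,1,s$. Since
\begin{equation*}
c<\min(0,\Re(z))\leq\max(0,\Re(z))<\tfrac12\Re(s)<\min(1,\Re(s)),
\end{equation*}
exactly the points $p=0$ and $p=z$ are crossed. By \eqref{Ah}, the residues there are, respectively,
\begin{align*}
\zeta(0)h_{iw}(0)\zeta(s)h_w(s)\a^{-s}&=-\frac{\zeta(z+1)A_w(z)}{2\a^{z+1}},\\
-\frac{\G(z)}{\G(z+1)}\zeta(z)h_{iw}(z)h_w(1)\a^{-1}&=-\frac{\zeta(z)A_w(-z)}{\a z}.
\end{align*}
The integral on the new line equals \eqref{summed} plus these two residues, which is the bracket in \eqref{Fdef}. Multiply by $\a^{s/2}$ and write $p=(s+it)/2$. With $p_\pm:=(z+1\pm it)/2$, we obtain
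\begin{equation}\label{key}
F(z,w,\a)=\frac{1}{4\pi\G(z+1)}\int_{-\infty}^{\infty}Z_{iw}(p_+)Z_w(p_-)\a^{it/2}\,dt.
\end{equation}
The right side is holomorphic in $-1<\Re(z)<1$, because $0<\Re(p_\pm)<1$. So the singularity of $F$ at $z=0$ is removable, and \eqref{key} holds there too.

\subsection{Proof of Theorem \ref{modular}}

Replace $t$ by $-t$ in \eqref{key}. This exchanges $p_+$ and $p_-$, and turns $\a^{it/2}$ into $\b^{it/2}$. Since $Z_{-w}=Z_w$, the resulting expression is the right side of \eqref{key} for $F(z,iw,\b)$. \qed

\subsection{Proof of Theorem \ref{xithm}}

By \eqref{dup} and the definition of $\xi$,
\begin{equation*}
\G(p)\zeta(p)=2^{p-1}\pi^{\frac{p-1}{2}}\G\left(\frac{p-1}{2}\right)\frac{\xi(p)}{p}.
\end{equation*}
We have $\xi(p_+)=\Xi\left(\frac{t-iz}{2}\right)$, $\xi(p_-)=\xi(1-p_-)=\Xi\left(\frac{t+iz}{2}\right)$ and $4p_+p_-=(z+1)^2+t^2$. Therefore
\begin{align}\label{even}
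\G(p_+)\zeta(p_+)\G(p_-)\zeta(p_-)&=\frac{2^{z+1}\pi^{\frac{z-1}{2}}}{(z+1)^2+t^2}\G\left(\frac{z-1+it}{4}\right)\G\left(\frac{z-1-it}{4}\right)\nonumber\\
&\qquad\times\Xi\left(\frac{t+iz}{2}\right)\Xi\left(\frac{t-iz}{2}\right),
\end{align}
which is an even function of $t$. By \eqref{hk}, the remaining factor of the integrand in \eqref{key} is
\begin{equation*}
\a^{it/2}h_w(p_-)h_{iw}(p_+)=e^{\frac{w^2}{4}}\a^{it/2}h_{iw}(1-p_-)h_{iw}(p_+)=\omega\left(\a,\frac z2,w,\frac{1-it}{2}\right).
\end{equation*}
Its values at $t$ and $-t$ add up to $\Delta_2\left(\a,\frac z2,w,\frac{1+it}{2}\right)$. Folding \eqref{key} onto $(0,\infty)$ and inserting \eqref{even} gives the theorem. \qed

\section{Further consequences of the Mellin--Barnes integral}\label{further}

\subsection{The analogue of Hermite's formula}

In \cite{dk}, the continuation of $\zeta_w$ is specified by the formula
\begin{equation}\label{hermite}
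\varphi_w(s-1,x)=\frac{2^{s+2}x^{1-s}}{w^2\G\left(1-\frac s2\right)\G(s)}\int_0^\infty\!\!\int_1^\infty\!\!\int_0^\infty\frac{u^{s-2}e^{-(u^2+v^2)}\sin(wv)\sinh(wu)}{(e^{2\pi xvt/u}-1)(t^2-1)^{s/2}}\,dv\,dt\,du
\end{equation}
for $-1<\Re(s)<2$. We verify it directly, so that the identification of our function with theirs does not depend on \cite{dk} either.

Take $-1<c<\min(0,\Re(s))$. Mellin inversion of \cite[(25.5.1)]{nist} gives
\begin{equation*}
\frac{1}{e^y-1}=\frac{1}{2\pi i}\int_{(c)}\G(1-p)\zeta(1-p)y^{p-1}\,dp\qquad(y>0).
\end{equation*}
Insert this, with $y=2\pi xvt/u$, into the right side of \eqref{hermite}. The variables separate again, and every integral converges absolutely. Those in $u$ and $v$ are given by \eqref{gint}, and the substitution $t=\tau^{-1/2}$ gives
\begin{equation*}
\int_1^\infty\frac{t^{p-1}\,dt}{(t^2-1)^{s/2}}=\frac{\G\left(1-\frac s2\right)\G\left(\frac{s-p}{2}\right)}{2\,\G\left(1-\frac p2\right)}.
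\end{equation*}
The right side of \eqref{hermite} thus equals
\begin{equation*}
\frac{1}{2\pi i\,\G(s)}\int_{(c)}\frac{(2\pi)^p\G(1-p)\zeta(1-p)}{\G\left(\frac p2\right)\G\left(1-\frac p2\right)}g_{iw}(p)g_w(s-p)x^{p-s}\,dp.
\end{equation*}
By the reflection formula, the fraction in the integrand is $2^p\pi^{p-1}\sin\left(\frac{\pi p}{2}\right)\G(1-p)\zeta(1-p)$, which is $\zeta(p)$ by the functional equation. So \eqref{hermite} is Theorem \ref{mb}(ii).

\subsection{Continuation to the whole plane: Proof of Theorem \ref{cont}}

For $a\in\C$ and $k\geq0$,
\begin{equation*}
\frac{|(a)_k|}{k!}\leq2^k\sum_{j=0}^{\infty}\frac{(|a|)_j}{j!}2^{-j}=2^{k+|a|}.
\end{equation*}
Since $(3/2)_k\geq k!$, this gives $|h_w(p)|\leq2^{|p+1|/2}e^{|w|^2/2}$. By Stirling's formula, the estimate of Lemma \ref{gauss} therefore holds in every vertical strip. For any integer $N\geq0$ we may then move the line in Theorem \ref{mb}(i) to $\Re(p)=-N-\frac12$. The residues at $p=1,0,-1,\dots,-N$ give
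\begin{align}\label{full}
\zeta_w(s,x+1)&=A_{iw}(1-s)\frac{x^{1-s}}{s-1}+\sum_{k=0}^{N}\frac{(-1)^k\zeta(-k)}{k!}(s)_kh_{iw}(-k)h_w(s+k)x^{-s-k}\nonumber\\
&\quad+I_{-N-\frac12}(s,x).
\end{align}
The finite sum is entire in $s$, and the last term is holomorphic in $\Re(s)>-N-\frac12$. As $N$ is arbitrary, the theorem follows. \qed

\subsection{The modular relation as an interchange of summations}

Once Theorem \ref{mb} is known, Theorem \ref{modular} can also be obtained without further residues, and in a larger region. For $w=0$ this argument is known; see \cite[Corollary 3.5]{ss}.

Let $\Re(z)>1$ and $s=z+1$. Write \eqref{zdef} as $\sum_nf_w(n,x)$, and define $f_w(X,Y)$ by the same formula for all $X,Y>0$. This function is homogeneous of degree $-s$. Exchanging $u$ and $v$ shows that $f_w(X,Y)=f_{iw}(Y,X)$. The inequality $X^2u^2+Y^2v^2\geq2XYuv$ shows that $f_w(X,Y)=O((XY)^{-\Re(s)/2})$. So the three terms of \eqref{phidef} can be summed separately, and
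\begin{equation*}
F(z,w,\a)=\sum_{m,n=1}^{\infty}f_w\left(n\sqrt{\b},m\sqrt{\a}\right)-\frac{\zeta(z)}{z}\left(\a^{\frac{z-1}{2}}A_w(-z)+\b^{\frac{z-1}{2}}A_{iw}(-z)\right).
\end{equation*}
The double series converges absolutely, and the right side is invariant under $(w,\a,\b)\to(iw,\b,\a)$. By Theorem \ref{mb}(ii), the series in \eqref{Fdef} converges locally uniformly in $\Re(z)>-1$, so $F$ is meromorphic there. Hence $F(z,w,\a)=F(z,iw,\b)$ throughout this half-plane, as an identity of meromorphic functions.

\section{Concluding remarks}

Formula \eqref{full} also evaluates $\zeta_w(s,x+1)$ at $s=0,-1,-2,\dots$, the kind of question raised in Problem 8 of \cite{dk}. If $N\geq-s$, its last term vanishes at such a point because of the factor $1/\G(s)$. What remains is a polynomial in $x$, equal to $-B_{1-s}(x+1)/(1-s)$ when $w=0$, where $B_k$ is the Bernoulli polynomial.

We have not treated the analogue of Hurwitz's formula, nor a relation between $\zeta_w(s,a)$ and $\zeta_w(s,a+1)$, which are Problems 2 and 6 of \cite{dk}. The integral \eqref{Idef} is adapted to dilations of $x$ rather than to translations, so these seem to call for a different idea.

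\end{document}
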